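\documentclass[12pt,reqno]{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cb}{\overline{\chi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Character analogues without contour integration]{Character analogues of the formulas of Guinand and Ramanujan without contour integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit evaluated integrals containing a product of two $\Xi$-functions of a primitive Dirichlet character as series of Bessel functions and of character Hurwitz zeta functions. Short proofs of these evaluations are obtained here by recognizing each series as a multiplicative convolution. One elementary lemma and Parseval's formula replace all contour integration, all estimates in vertical strips and all asymptotic expansions, and even and odd characters are treated together. The identities for the Hurwitz series come out in a stronger form. A direct proof, requested by Dixit, that a certain double series is real or purely imaginary is also given.
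\end{abstract}
\maketitle

\section{Introduction}
Page 220 of Ramanujan's Lost Notebook \cite{lnb} ties a series of digamma functions to the Riemann $\Xi$-function. With $\lambda(x)=\Gamma'(x)/\Gamma(x)+1/(2x)-\log x$ and with $\gamma$ Euler's constant, the identity recorded there is, for $\alpha>0$,
\begin{multline}\label{ram}
\sqrt{\alpha}\bigg(\frac{\gamma-\log(2\pi\alpha)}{2\alpha}+\sum_{k=1}^{\infty}\lambda(k\alpha)\bigg)\\
=-\frac{1}{\pi^{3/2}}\int_0^{\infty}\left|\Xi\left(\frac t2\right)\Gamma\left(\frac{-1+it}{4}\right)\right|^2\frac{\cos\left(\frac12t\log\alpha\right)}{1+t^2}\,dt.
\end{multline}
The cosine shows that the left side is unchanged when $\alpha$ is replaced by $1/\alpha$. Berndt and Dixit \cite{bd} proved \eqref{ram}. Dixit \cite{dixit1,dixit2} then extended it to series of Hurwitz zeta functions, and attached a similar integral to Guinand's formula \cite{guinand} for series of Bessel functions. Berndt, Dixit and Sohn \cite{bds} found character versions of Guinand's formula. Character versions of the integrals are the subject of Dixit's paper \cite{dixit}, and our purpose is to simplify the proofs given there.

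Let $\chi$ be a primitive, non-principal character modulo $q$, and define $b\in\{0,1\}$ by $\chi(-1)=(-1)^b$. The letters $\alpha$ and $\beta$ always stand for positive numbers with $\alpha\beta=1$. Recall that $L(s,\chi)=\sum_{n\ge1}\chi(n)n^{-s}$ for $\re s>0$. Put $G(\chi)=\sum_{a=1}^q\chi(a)e^{2\pi ia/q}$ and
\begin{equation*}
\xi(s,\chi)=\left(\frac\pi q\right)^{-(s+b)/2}\Gamma\left(\frac{s+b}{2}\right)L(s,\chi),\qquad \Xi(t,\chi)=\xi\left(\tfrac12+it,\chi\right).
\end{equation*}
As in \cite{dixit}, we take as known the functional equation \cite[Chapter 9]{dav}
\begin{equation}\label{fe}
\xi(1-s,\cb)=\epsilon(\chi)\,\xi(s,\chi),\qquad \epsilon(\chi)=i^b\sqrt q/G(\chi).
\end{equation}
The integrals to be evaluated have the shape
\begin{equation}\label{gen}
\int_0^\infty W(z,t)X(z,t,\chi)\cos\left(\tfrac12t\log\alpha\right)dt,
\end{equation}
where $W$ is an explicit weight and
\begin{equation*}
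X(z,t,\chi):=\Xi\left(\frac{t+iz}{2},\cb\right)\Xi\left(\frac{t-iz}{2},\chi\right).
\end{equation*}
The modified Bessel function is given for $y>0$ by \cite[Section 6.22]{watson}
\begin{equation}\label{K}
K_\nu(y)=K_{-\nu}(y)=\frac12\int_{-\infty}^\infty e^{\nu u-y\cosh u}\,du.
\end{equation}
The main theorem is the following \cite[Theorem 1.5]{dixit}.

\begin{theorem}[Dixit]\label{main}
Let $-1<\re z<1$, and set
\begin{equation*}
F(z,\alpha,\chi):=\alpha^{b+\frac12}\sum_{n=1}^\infty\chi(n)n^{-\frac z2+b}\bigg(\sum_{d\mid n}\cb^2(d)d^z\bigg)K_{-\frac z2}\left(\frac{2\pi n\alpha}{q}\right).
\end{equation*}
Then
\begin{align*}
F(z,\alpha,\chi)&=F(-z,\beta,\cb)=F(-z,\alpha,\cb)=F(z,\beta,\chi)\\
&=\frac1{8\pi}\int_0^\infty X(z,t,\chi)\cos\left(\tfrac12t\log\alpha\right)dt.
\end{align*}
\end{theorem}

Its two companions in \cite{dixit} are analogues of \eqref{ram}. For $\re s>0$ and $a>0$, write $L(s,a,\chi)=\sum_{k\ge1}\chi(k)(k+a)^{-s}$, and let
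\begin{equation}\label{H}
H(z,\alpha,\chi):=\frac{\alpha^{(z+1)/2}q^{z/2}\Gamma(z+1)}{2^z\pi^{z/2}G(\chi)}\sum_{n=1}^\infty\chi(n)L(z+1,n\alpha,\chi).
\end{equation}
Dixit's statements concern a sum of two such series. It is easier to treat one at a time, and the strip then widens to a half-plane.

\begin{theorem}\label{hur}
For $\re z>-1$, the series in \eqref{H} converges, and
\begin{multline*}
H(z,\alpha,\chi)=H(z,\beta,\chi)
=\frac{1}{4\pi^{3/2}q}\left(\frac{\pi}{iq}\right)^b\int_0^\infty\Gamma\left(\frac{z+3-2b+it}{4}\right)\\
\times\Gamma\left(\frac{z+3-2b-it}{4}\right)X(z,t,\chi)\cos\left(\tfrac12t\log\alpha\right)dt.
\end{multline*}
\end{theorem}

Adding two instances gives \cite[Theorems 1.6 and 1.7]{dixit}.

\begin{corollary}[Dixit]\label{cor}
Let $-1<\re z<1$, and put
\begin{align*}
\Omega(z,t)&:=\sum_{\eta=\pm1}\left((\eta z-1)^2+t^2\right)\Gamma\left(\frac{\eta z-1+it}{4}\right)\Gamma\left(\frac{\eta z-1-it}{4}\right),\\
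\Lambda(z,t)&:=\sum_{\eta=\pm1}\Gamma\left(\frac{\eta z+1+it}{4}\right)\Gamma\left(\frac{\eta z+1-it}{4}\right).
\end{align*}
Then
\begin{equation*}
H(z,\alpha,\chi)+H(-z,\alpha,\cb)=H(-z,\beta,\cb)+H(z,\beta,\chi).
\end{equation*}
Both sides equal the integral \eqref{gen}, with $W=\Omega/(64\pi^{3/2}q)$ if $\chi$ is even and $W=\Lambda/(4\pi^{1/2}iq^2)$ if $\chi$ is odd.
\end{corollary}

In \cite{dixit}, Theorem \ref{main} is proved separately for the two parities. The integral is turned into a line integral, the line is moved by means of Cauchy's theorem, Stirling's formula and a growth bound for $L(s,\chi)$, and a tabulated Mellin--Barnes integral is applied. Corollary \ref{cor} requires in addition an inverse Mellin transform, found by summing infinitely many residues and continuing analytically, and an asymptotic expansion of $L(s,a,\chi)$. For even $\chi$, the two series are already evaluated one at a time inside that proof. Gupta and Kumar \cite{gk} later obtained the case $z=0$ of Theorem \ref{hur} for both parities at once, and for complex $\alpha$, starting from Dixit's inverse Mellin transform.

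None of these steps is needed below. The function $F$ is a convolution of two theta series, and $H$ is a correlation of $\sum\chi(n)e^{-nx}$ with itself. Since the partial sums of $\chi$ are bounded, the Mellin transforms of these series can be computed term by term inside the critical strip, which is where \eqref{gen} needs them. So no line has to be moved. Parseval's formula, the one tool we add, then gives both the identities and the convergence of the integrals.

The ingredients have a long history. Lemma \ref{lem} is a character form of M\"untz's formula \cite[Section 2.11]{titch}, and the theta integral for $\xi$ goes back to Riemann. Integrating a product of theta series to get Bessel functions is the classical computation behind the Chowla--Selberg formula; Ribeiro and Yakubovich \cite{ry} derive character versions of Guinand's formula from formulas of that type. For $\zeta(s)$, the link between $\Xi$-integrals and correlation integrals is due to Ramanujan \cite{riemann}, and Dixit and Moll \cite{dm} apply Parseval's formula to such integrals. Closest to our Section 4 are the papers of Darses, Ringeling and Royer \cite{drr} and of Darses and Hillion \cite{dh}, which relate correlations of $\sum\chi(n)e^{-nx}$ to weighted mean squares of $L$-functions on the critical line. Our contribution is to show that these ingredients alone give the results above in full. The conditional identities for M\"obius series in \cite[Section 6]{dixit} contain no $\Xi$-integral and are not treated here.

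Section 2 contains the lemma and the form of Parseval's formula that we use. Theorem \ref{main} is proved in Section 3, and Theorem \ref{hur} and its corollary in Section 4. Section 5, on which nothing else depends, answers the first of the open problems in \cite{dixit}.

\section{A convolution representation of \eqref{gen}}
By the definition of $\Xi$, followed by \eqref{fe},
\begin{align}
X(z,t,\chi)&=\xi\left(\frac{1+z+it}{2},\chi\right)\xi\left(\frac{1-z+it}{2},\cb\right)\label{X1}\\
&=\epsilon(\chi)\,\xi\left(\frac{1+z+it}{2},\chi\right)\xi\left(\frac{1+z-it}{2},\chi\right).\label{X2}
\end{align}
The first form shows that $X(-z,t,\cb)=X(z,t,\chi)$, and the second that $X$ is even in $t$.

Write $\widetilde f(s)=\int_0^\infty f(x)x^{s-1}\,dx$. Suppose that $f$ and $g$ lie in $L^1\cap L^2$ for the measure $dx/x$ on $(0,\infty)$, and that $\widetilde f(it/2)\,\widetilde g(it/2)$ is even in $t$. Then for every $\alpha>0$,
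\begin{equation}\label{P}
\int_0^\infty f(x)\,g\left(\frac\alpha x\right)\frac{dx}{x}=\frac1{2\pi}\int_0^\infty\widetilde f\left(\frac{it}2\right)\widetilde g\left(\frac{it}2\right)\cos\left(\tfrac12t\log\alpha\right)dt,
\end{equation}
and both integrals converge absolutely. This is Parseval's formula $\int\phi\,\overline\psi=\frac1{2\pi}\int\widehat\phi\;\overline{\widehat\psi}$ on $\mathbb R$ \cite[Theorem 9.13]{rudin} for $\phi(u)=f(e^u)$ and $\overline{\psi(u)}=g(\alpha e^{-u})$. Indeed, its right side is $\frac1{2\pi}\int_{-\infty}^{\infty}\widetilde f(i\tau)\widetilde g(i\tau)\alpha^{-i\tau}\,d\tau$, and we put $\tau=t/2$ and use evenness.

\begin{lemma}\label{lem}
Let $h\in C^1[0,\infty)$ satisfy $|h(x)|+|h'(x)|\le Ce^{-\delta x}$ for some $C,\delta>0$. For $x>0$, all partial sums of
\begin{equation*}
h_\chi(x):=\sum_{n=1}^\infty\chi(n)h(nx)
\end{equation*}
are at most $qC\delta^{-1}e^{-\delta x}$ in absolute value. If $\re s>0$, then $x^sh_\chi(x)$ lies in $L^1\cap L^2$ for $dx/x$, and
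\begin{equation}\label{muntz}
\widetilde{h_\chi}(s)=\widetilde h(s)L(s,\chi).
\end{equation}
\end{lemma}

\begin{proof}
Since $h(nx)=-\int_{nx}^\infty h'(u)\,du$,
\begin{equation*}
\sum_{n\le N}\chi(n)h(nx)=-\int_x^\infty h'(u)\sum_{n\le\min(N,u/x)}\chi(n)\,du.
\end{equation*}
The inner sum has absolute value at most $q$, because $\chi$ sums to zero over a period. This proves the bound, and hence the integrability. The Mellin transform of the left side is $\widetilde h(s)\sum_{n\le N}\chi(n)n^{-s}$, so \eqref{muntz} follows by dominated convergence.
\end{proof}

\section{The character analogue of Guinand's formula}
\begin{proof}[Proof of Theorem \ref{main}]
Take $h(x)=2x^be^{-\pi x^2/q}$. Euler's integral gives $\widetilde h(s)=(\pi/q)^{-(s+b)/2}\Gamma((s+b)/2)$, so $\widetilde{h_\chi}(s)=\xi(s,\chi)$ for $\re s>0$, and likewise for $\cb$. Let
\begin{equation*}
f(x)=x^{(1+z)/2}h_\chi(x),\qquad g(x)=x^{(1-z)/2}h_{\cb}(x).
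\end{equation*}
Both exponents have positive real part. By Lemma \ref{lem} and \eqref{X1}, formula \eqref{P} applies with $\widetilde f(it/2)\widetilde g(it/2)=X(z,t,\chi)$. Its left side is
\begin{equation*}
4\alpha^{b+\frac{1-z}{2}}\sum_{m,d\ge1}\chi(m)\cb(d)(md)^b\int_0^\infty x^z\exp\left(-\frac\pi q\Big(m^2x^2+\frac{d^2\alpha^2}{x^2}\Big)\right)\frac{dx}{x}.
\end{equation*}
Termwise integration is justified by absolute convergence, since $m^2x^2+d^2\alpha^2/x^2\ge md\alpha+\frac12(x^2+\alpha^2/x^2)$. By \eqref{K}, the substitution $x^2=(d\alpha/m)e^u$ turns the last integral into $(d\alpha/m)^{z/2}K_{-z/2}(2\pi md\alpha/q)$. With $n=md$, we have $\chi(m)\cb(d)=\chi(n)\cb^2(d)$ and $(d/m)^{z/2}=n^{-z/2}d^z$. Thus \eqref{P} reads
\begin{equation*}
4F(z,\alpha,\chi)=\frac1{2\pi}\int_0^\infty X(z,t,\chi)\cos\left(\tfrac12t\log\alpha\right)dt.
\end{equation*}
The right side is unchanged by $\alpha\mapsto\beta$ and by $(z,\chi)\mapsto(-z,\cb)$, which gives the other equalities.
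\end{proof}

\noindent\textbf{Remark.} Theorem \ref{main} in fact holds for all complex $z$. The theta transformation $h_{\cb}(1/x)=\epsilon(\chi)\,x\,h_\chi(x)$ \cite[Chapter 9]{dav} shows that $h_\chi$ and $h_{\cb}$ vanish faster than any power of $x$ at $0$. Their Mellin transforms are therefore entire, and $f$ and $g$ lie in $L^1\cap L^2$ for every $z$. The proof then applies without change.

\section{The character analogues of Ramanujan's formula}
\begin{proof}[Proof of Theorem \ref{hur}]
Now take $h(x)=e^{-cx}$ with $c=2\sqrt{\pi/q}$, and let
\begin{equation*}
f(x)=x^{(1+z)/2}h_\chi(x),\qquad g(x)=f(1/x).
\end{equation*}
By \eqref{muntz} and the duplication formula $\Gamma(s)=2^{s-1}\pi^{-1/2}\Gamma(\frac{s+b}2)\Gamma(\frac{s+1-b}2)$,
\begin{equation*}
\widetilde{h_\chi}(s)=c^{-s}\Gamma(s)L(s,\chi)=\frac{(\pi/q)^{b/2}}{2\sqrt\pi}\,\Gamma\left(\frac{s+1-b}{2}\right)\xi(s,\chi).
\end{equation*}
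Since $\widetilde g(it/2)=\widetilde f(-it/2)$, it follows from \eqref{X2} that
\begin{multline}\label{right}
\widetilde f\left(\frac{it}2\right)\widetilde g\left(\frac{it}2\right)\\
=\frac{(\pi/q)^b}{4\pi\epsilon(\chi)}\,\Gamma\left(\frac{z+3-2b+it}{4}\right)\Gamma\left(\frac{z+3-2b-it}{4}\right)X(z,t,\chi).
\end{multline}
After the substitution $x\mapsto\alpha x$, the left side of \eqref{P} is $\alpha^{(z+1)/2}$ times
\begin{equation}\label{left}
\int_0^\infty x^zh_\chi(\alpha x)h_\chi(x)\,dx=\frac{\Gamma(z+1)}{c^{z+1}}\sum_{n=1}^\infty\sum_{k=1}^\infty\frac{\chi(n)\chi(k)}{(k+n\alpha)^{z+1}}.
\end{equation}
To justify \eqref{left}, truncate the series for $h_\chi(\alpha x)$ at $n\le N$ and the series for $h_\chi(x)$ at $k\le M$. The truncated identity is Euler's integral. By Lemma \ref{lem}, the integrand is $O(x^{\re z}e^{-cx})$ uniformly in $M$ and $N$, so we may let $M\to\infty$ and then $N\to\infty$. This also proves that the iterated series converges.

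Hence the left side of \eqref{P} equals $G(\chi)H(z,\alpha,\chi)/c$. Insert \eqref{right} on the right side of \eqref{P}, and note that
\begin{equation*}
\frac{c}{G(\chi)}\cdot\frac1{2\pi}\cdot\frac{(\pi/q)^b}{4\pi\epsilon(\chi)}=\frac{1}{4\pi^{3/2}q}\left(\frac{\pi}{iq}\right)^b.
\end{equation*}
This gives the stated integral for $H(z,\alpha,\chi)$, and that integral is unchanged by $\alpha\mapsto\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Add the identities of Theorem \ref{hur} for $(z,\chi)$ and $(-z,\cb)$, which contain the same function $X$. For $b=1$, the resulting weight is $\Lambda/(4\pi^{1/2}iq^2)$ as it stands. For $b=0$, it is $\Omega/(64\pi^{3/2}q)$, because $\Gamma(w+1)=w\Gamma(w)$ and the two numbers $w=(\eta z-1\pm it)/4$ have product $((\eta z-1)^2+t^2)/16$.
\end{proof}

\section{An open problem of Dixit}
Fix $\alpha>0$, and let
\begin{equation*}
D(\chi):=\sum_{n=1}^\infty\sum_{k=1}^\infty\frac{\chi(n)\chi(k)}{k+n\alpha}.
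\end{equation*}
Dixit deduced the next result from his integral evaluations \cite[Theorem 5.3]{dixit}, and asked for a proof that avoids them \cite[Section 7, Problem 1]{dixit}.

\begin{theorem}[Dixit]\label{real}
The number $G(\chi)D(\cb)$ is real for even $\chi$ and purely imaginary for odd $\chi$.
\end{theorem}

The proof below uses no $\Xi$-integral. It rests on the reciprocity \eqref{rec}, which is an instance of Poisson summation with characters (compare \cite{guipoi}) and which we verify directly. We need the standard facts \cite[Chapter 9]{dav} that $|G(\chi)|^2=q$ and that $\sum_{a=1}^q\chi(a)e^{2\pi iam/q}=\cb(m)G(\chi)$ for all integers $m$.

\begin{proof}
For $x>0$, put $E(x,\chi)=\sum_{n\ge1}\chi(n)e^{-nx}$ and $E(-x,\chi)=-\chi(-1)E(x,\chi)$. The bound in Lemma \ref{lem} shows that $E\in L^1(\mathbb R)\cap L^2(\mathbb R)$ and permits termwise integration. As in \eqref{left},
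\begin{equation*}
2D(\chi)=\int_{-\infty}^\infty E(x,\chi)E(\alpha x,\chi)\,dx.
\end{equation*}
For $y>0$, the partial fraction expansion of the cotangent gives
\begin{align*}
\widehat E(y):=\int_{-\infty}^\infty E(x,\chi)e^{-ixy}\,dx&=\lim_{N\to\infty}\sum_{|n|\le N}\frac{\chi(n)}{n+iy}\\
&=\frac\pi q\sum_{a=1}^q\chi(a)\cot\frac{\pi(a+iy)}{q}.
\end{align*}
Since $\cot w=-i-2i\sum_{m\ge1}e^{2imw}$ for $\im w>0$, we obtain
\begin{equation}\label{rec}
\widehat E(y)=-\frac{2\pi i}{q}\,G(\chi)\,E\left(\frac{2\pi y}{q},\cb\right).
\end{equation}
The two sides have the same parity, so \eqref{rec} also holds for $y<0$. By Parseval's formula, \eqref{rec} and the substitution $x=2\pi\beta y/q$,
\begin{equation*}
2D(\chi)=\frac{\beta}{2\pi}\int_{-\infty}^\infty\widehat E(-y)\widehat E(\beta y)\,dy=\frac{\chi(-1)G(\chi)^2}{q}\cdot2D(\cb).
\end{equation*}
Multiply by $\overline{G(\chi)}/2$ and use $D(\chi)=\overline{D(\cb)}$. The result is
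\begin{equation*}
\overline{G(\chi)D(\cb)}=\chi(-1)\,G(\chi)D(\cb),
\end{equation*}
which is the assertion.
\end{proof}

\end{document}
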